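\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Om}{\bar\Omega}

\title{S-duality of D3-instanton corrected quaternionic-K\"ahler metrics to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

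\begin{document}
\maketitle

\begin{abstract}
The hypermultiplet metric of type IIB string theory on a Calabi-Yau threefold is expected to keep its isometric $\SL$-action when D3-instantons are included. Alexandrov and Pioline found a necessary condition, the modularity of a certain large volume potential, from which they derived the mock modularity of rank $0$ Donaldson-Thomas invariants. This condition was known to be sufficient only up to two instantons and in the large volume limit. We prove that it is sufficient to every order in the D3-charge, at finite volume, for any number of K\"ahler moduli, and with the world-sheet, D(-1) and D1 corrections kept exactly. We also prove a converse. Finally, we show in a family of examples that the condition has non-trivial solutions to all orders.
\end{abstract}

\tableofcontents

\section{Introduction}

The hypermultiplet moduli space of type IIB string theory on a Calabi-Yau threefold is a quaternionic-K\"ahler (QK) manifold, on which the S-duality group $\SL$ should act by isometries. The quantum corrections to its metric fall into three groups:
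\begin{itemize}
\item Perturbative, world-sheet, D(-1) and D1 corrections. These are mutually local and lead to instanton corrected q-map spaces. Their compatibility with S-duality was found in \cite{RRSTV,AS} and proved mathematically by Cort\'es and Tulli \cite{CT}. The idea is to Poisson resum the instanton sums. This gives Darboux coordinates on the twistor space on which $\SL$ acts by explicit contact transformations.
\item D3-instantons. These are counted by rank $0$ Donaldson-Thomas (DT) invariants. They are mutually non-local, both among themselves and with the D1-instantons. They deform the twistor space non-linearly, through Kontsevich-Soibelman transformations \cite{KS,GMN,APSV}.
\item Five-brane instantons, which we do not consider.
\end{itemize}

Whether the second group preserves S-duality has been studied in the physics literature since 2012 (see the review \cite{Al}). The closest results are the following:
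\begin{itemize}
\item Alexandrov, Manschot and Pioline \cite{AMP} obtained the isometric action for one instanton in the large volume limit, and posed the non-linear problem. A class of manifestly invariant twistor spaces was given in \cite{AP12}, without identifying the D3-instanton corrected one among them.
\item Alexandrov, Banerjee, Manschot and Pioline found a necessary condition at two instantons \cite{ABMP1} and showed that it suffices at that order, again in the large volume limit \cite{ABMP2}. They also discuss how to add D1-instantons in that approximation. Their proof cancels a modular anomaly with indefinite theta series constructed for the purpose.
\item Alexandrov and Pioline \cite{AP} extended the necessary condition to all orders. It requires an \emph{instanton generating potential}, defined by an integral equation in the large volume limit, to be modular. They turned this into explicit mock modular properties of the generating series of DT invariants.
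\end{itemize}
To our knowledge, sufficiency has remained open beyond two instantons, and beyond the large volume limit at any order. Our objective is to prove it without either restriction.

\subsection{Summary of main results}

Let $M$ be an instanton corrected q-map space, and let $G$ be the group generated by $\SL$ and the axionic shifts (Section \ref{sec:qmap}). We consider \emph{D3 data}: numbers $\Om(\gamma;x)$ that satisfy the wall-crossing formula and bounds of Bogomolov and Cardy type (Definition \ref{def:data}). A formal variable $\ep$ records the D3-charge. For each $N$, the data determine:
\begin{itemize}
\item a QK structure $\theta$ modulo $\ep^{N+1}$, defined on an open region $M(C)$ of large but finite volume (Definition \ref{def:metric});
\item a potential $\cJ$, which is equivalent to the one of \cite{AP} (Proposition \ref{prop:tba} and Remark \ref{rem:AP}).
\end{itemize}
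We call $\cJ$ \emph{modular} under $A\in G$ if it transforms with weight $-2$, as in \eqref{eq:modular}. The subgroups called \emph{axionic lattices} below are introduced in Definition \ref{def:lattice}.

\medskip
\noindent\textbf{Theorem \ref{thm:main}:} After a formal change of coordinates (the mirror map), $\theta$ becomes a QK structure $\theta^\circ$ with the following properties.
\begin{itemize}
\item If $\cJ$ is modular under a subgroup $\Gamma\subset G$, then $\theta^\circ$ extends to $\Gamma\cdot M(C)$ and $\Gamma$ acts on it by isometries.
\item Conversely, let $\cJ$ be invariant under an axionic lattice $\Lambda$, and let $A\in G$ normalize $\Lambda$. If $A^*\theta^\circ$ and $\theta^\circ$ are $\Lambda$-equivariantly isomorphic on a large volume region, then $\cJ$ is modular under $A$.
\end{itemize}

\noindent\textbf{Theorem \ref{thm:example}:} For one K\"ahler modulus and even triple intersection number, the modularity condition can be solved to all orders. In each degree, the freedom is a weakly holomorphic vector-valued modular form of weight $-3/2$.

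\medskip
The proof starts from the resummed Darboux coordinates of \cite{AS,CT}. Their poles fill a great circle of each twistor line densely. We observe that the D3-instanton terms vanish to infinite order along this circle, so they can be added on each hemisphere separately. There they are described by a flat $(0,1)$-form on a model space that carries an action of the Jacobi group and does not involve the volume. A Cauchy transform in the model space selects a gauge that is compatible with $G$. In this gauge the form is determined by $\cJ$, so it inherits every symmetry of $\cJ$.

The description of wall-crossing by Maurer-Cartan elements appears in \cite{CLM}, and our gauge fixing follows the pattern of Kuranishi theory. The curves along which we integrate are the large volume limits of twistor lines used in \cite{AMP}.

\begin{remark}\label{rem:scope}\leavevmode
\begin{itemize}
\item The results hold order by order in $\ep$. Each order is a smooth tensor that includes infinitely many D1 and D(-1) charges. We make no claim about the series in $\ep$, which is expected to diverge for compact threefolds \cite{PV}.
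\item We define the corrected twistor space by performing the Kontsevich-Soibelman gluings in the order of the large volume chamber (Remark \ref{rem:def}).
\item The bounds and the modularity of $\cJ$ are hypotheses on the data. We do not prove them for the DT invariants of any threefold.
\end{itemize}
\end{remark}

\subsection{Organization of topics}
\begin{itemize}
\item Section \ref{sec:twistor} recalls what we need from \cite{CT}, estimates the Darboux coordinates, and explains how deformed contact forms give QK structures.
\item Section \ref{sec:D3} constructs the D3-instanton corrected QK structure.
\item Section \ref{sec:S} shows that the potential is a complete invariant and deduces the main theorem.
\item Section \ref{sec:ex} solves the modularity condition in a family of examples.
\item Appendix \ref{app} proves a normal form for deformed contact forms.
\end{itemize}

\section{Instanton corrected q-map spaces and their twistor spaces}\label{sec:twistor}

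This section has two aims:
\begin{itemize}
\item to control the resummed Darboux coordinates near their poles;
\item to reduce deformations of the metric to deformations of the contact form.
\end{itemize}

\subsection{Type IIB Darboux coordinates}\label{sec:qmap}

Let $M$ be an instanton corrected q-map space of dimension $4n+4\geq 8$, as in \cite[Section 3.1]{CT}. It depends on a cubic form $k_{abc}$, on integers $n_q$ and $\chi$, and on a one-loop parameter, which we set to $\chi/192\pi$. We write $k(x,x',x'')=k_{abc}x^ax'^bx''^c$, and $k(x,x')$ for the corresponding covector.

We use the type IIB coordinates $(\tau,\bb+\I\bt,\bc,\tilde c,c_0,\psi)$, where $\tau=\tau_1+\I\tau_2$ lies in the upper half-plane $\mathbb{H}$ and $\bb,\bt,\bc,\tilde c\in\mathbb{R}^n$. Let $G=\SL\ltimes\mathcal{N}$, where $\mathcal{N}$ is the group of axionic shifts in \cite[Section 4]{CT}. These shifts are integral in $\bb,\bc$ and real in $\tilde c,c_0,\psi$.

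\begin{theorem}[{\cite[Sections 3.3, 3.4, 4]{CT}}]\label{thm:CT}
The twistor space is $\cZ\cong M\times\mathbb{C}P^1$, with fiber coordinate $t$ and real structure $t\mapsto-1/\bar t$. Its contact form $\lambda$ takes values in a holomorphic line bundle $L$. There is a holomorphic section $s$ of $L$, vanishing only at $t=0,\infty$, such that for non-real $t$
\[
\lambda=\lambda_0\,s,\qquad \lambda_0=\D\alpha-\tilde\xi_0\,\D w-v\cdot\D u
\]
in holomorphic Darboux coordinates $(w,u,v,\tilde\xi_0,\alpha)$. With $e_\pm=\frac{\tau_2}{2}(t^{-1}\pm t)$, we have
\begin{equation}\label{eq:darboux}
\begin{split}
w&=\tau_1+e_-,\qquad u=\bb\,w-\bc+\I\,\bt\,e_+,\\
v&=\tilde c+\tfrac12k(\bb,\bc-\tau_1\bb)+\tfrac12\big(k(\bt,\bt)-k(\bb,\bb)\big)e_--\I\,k(\bb,\bt)\,e_++v^{\rm inst},\\
v^{\rm inst}&=-\frac{\tau_2}{8\pi^2}\sum_q n_q\,q\sum_{l\in\mathbb{Z}^2-\{0\}}
\frac{e^{-2\pi q\cdot(|l_1\tau+l_2|\bt+\I l_1\bc+\I l_2\bb)}}{|l_1\tau+l_2|^2}\,R_l(t),
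\end{split}
\end{equation}
where $R_l(t)=(t\cos\beta+\sin\beta)/(\cos\beta-t\sin\beta)$ and $2\beta=\arg(l_1\tau+l_2)$.

The group $G$ acts by twistor automorphisms and preserves the sign of $\im t$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ acts by $\tau\mapsto\frac{a\tau+b}{c\tau+d}$, $\bt\mapsto|c\tau+d|\,\bt$ and
\begin{equation}\label{eq:jac1}
(w,u,v)\mapsto\Big(\frac{aw+b}{j},\ \frac uj,\ v+\frac{c\,k(u,u)}{2j}\Big),\qquad \lambda_0\mapsto\frac{\lambda_0}{j},\qquad j=cw+d.
\end{equation}
The group $\mathcal{N}$ preserves $\tau,\bt,t$ and $\lambda_0$. It is generated by the shifts of $c_0$ and $\psi$, which fix $(w,u,v)$, and by the maps
\begin{equation}\label{eq:jac2}
(w,u+\nu,v+\tilde\nu),\qquad \big(w,\,u+\nu w,\,v-k(\nu,u)-\tfrac12k(\nu,\nu)w\big),\qquad \nu\in\mathbb{Z}^n,\ \tilde\nu\in\mathbb{R}^n.
\end{equation}
\end{theorem}

In \cite{CT} the statement about $A\in\SL$ is made for $A$-invariant domains. Its proof rests on pointwise identities between the Darboux coordinates, so it applies on $M\cap A^{-1}M$. The metric therefore extends to the union of the translates of $M$, and we take $M$ to be this union.

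For $A\in G$ we write $j=j_A(w)$ for the automorphy factor of its image in $\SL$. The S-duality of string theory combines \eqref{eq:jac1} with a shift of $\tilde c$ proportional to the second Chern class \cite{AMP}. These combinations also lie in $G$.

\subsection{Estimates on a hemisphere}

Let $\cZ_+=\{\im t<0\}$, and let $\cZ_-$ be its image under the real structure. The functions $(w,u,v)$ map $\cZ_+$ to the \emph{model space} $\mathcal{Y}=\mathbb{H}\times\mathbb{C}^n\times\mathbb{C}^n$. On $\mathcal{Y}$ we put
\[
y=\im w,\qquad x=\frac{\im u}{y},\qquad \rho=\im v+\frac y2\,k(x,x),\qquad Y(w)=\frac{1+|w|^2}{y}.
\]
By \eqref{eq:jac1} and \eqref{eq:jac2}, $\rho$ is $G$-invariant. Since $Y(w)=2\cosh\operatorname{dist}(w,\I)$, we have $Y(Aw)\leq C_AY(w)$. We also define
\[
D=\frac{1+|t|^2}{2|\im t|},\qquad
\mathcal{E}=\frac{\tau_2}{8\pi^2}\sum_q|n_q|\,|q|\sum_{l\neq0}\frac{e^{-2\pi|l_1\tau+l_2|\,q\cdot\bt}}{|l_1\tau+l_2|^2}.
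\]
The function $1/D$ is the height above the equator of the round sphere. The function $\mathcal{E}$ is $G$-invariant and tends to zero when $\bt$ is scaled to infinity.

\begin{lemma}\label{lem:est}
On $\cZ_+$ we have
\[
Y(w)\leq Y(\tau)\,D,\qquad \Big|\rho-\frac{\tau_2}{2}k(\bt,\bt)\,D\Big|\leq 2\,\mathcal{E}D.
\]
Over a compact subset of $M$, every derivative of $w,u,v$ in smooth charts of $\cZ$ is bounded by a constant times a power of $D$.
\end{lemma}
\begin{proof}
Write $t=e^{\delta+\I\phi}$. Then $D=\cosh\delta/|\sin\phi|$, $y=\tau_2\cosh\delta\,|\sin\phi|$ and $\operatorname{Re}e_+=\tau_2\cosh\delta\cos\phi$. Also $|e_-|^2=\tau_2^2(\cosh^2\delta-\cos^2\phi)$. Hence
\[
\cosh\operatorname{dist}(w,\tau)=\frac{|e_-|^2+\tau_2^2}{2\tau_2y}=\frac{D+D^{-1}}{2}.
\]
So $\operatorname{dist}(w,\tau)=\log D$, which gives the first inequality.

Next, $\im u=\bb y+\bt\operatorname{Re}e_+$. The terms containing $\bb$ cancel in $\rho$, and we get
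\[
\rho-\im v^{\rm inst}=\frac12k(\bt,\bt)\Big(y+\frac{(\operatorname{Re}e_+)^2}{y}\Big)=\frac{\tau_2}{2}k(\bt,\bt)\,D.
\]
The map $R_l$ is a rotation about the axis through $\pm\I$, so it preserves $D$. Since $|t|\leq2D$ on $\cZ_+$, we obtain $|R_l(t)|\leq2D$ and $|v^{\rm inst}|\leq 2\mathcal{E}D$.

Finally, $e_\pm$ and $R_l$ have only simple poles, and these lie on the equator. The $\tau$-derivatives of $\beta$ are locally bounded, uniformly in $l$. Differentiating the coefficients in \eqref{eq:darboux} produces polynomials in $q$ and $l$, which do not affect the normal convergence.
\end{proof}

\subsection{Deformations of QK structures}

The twistor space is the sphere bundle of the quaternionic structure $Q\to M$, and $L$ is the holomorphic tangent bundle of its fibers \cite{Sa}. An $\mathrm{SO}(3)$-connection $\theta$ on $Q$ defines an $L$-valued $1$-form $\lambda_\theta$, namely the projection along its horizontal distribution. The Levi-Civita connection $\theta_0$ gives $\lambda$.

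From now on we fix $N$ and work modulo $\ep^{N+1}$.

\begin{definition}
A \emph{QK structure of order $N$} is a connection $\theta=\theta_0+\ep\theta_1+\dots+\ep^N\theta_N$ on $Q$ whose three curvature forms are, up to the same constant as for $\theta_0$, the fundamental forms of an almost quaternionic Hermitian structure. An \emph{isomorphism} is a formal automorphism of $Q$ that covers a formal diffeomorphism of $M$, reduces to the identity at $\ep=0$, and relates the connections.
\end{definition}

By the Bianchi identity, the metric determined by such a curvature is QK \cite{Sw}. That argument consists of tensor identities, so it holds modulo $\ep^{N+1}$.

Let $r$ denote the real structure of $\cZ$ followed by complex conjugation. We call an object \emph{real} if $r$ fixes it. A \emph{twistor form} is a real $L$-valued complex $1$-form $\mu=\lambda+O(\ep)$ such that, in local trivializations of $L$,
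\begin{equation}\label{eq:rank}
\mu\wedge(\D\mu)^{n+2}=0.
\end{equation}
Two twistor forms are \emph{equivalent} if, up to a scalar factor, they differ by $\exp(\mathcal{L}_V)$ for an $r$-invariant complex vector field $V=O(\ep)$.

For a smooth section $\varphi$ of $L$, let $X_\varphi$ be the unique $(1,0)$-vector field with $\lambda(X_\varphi)=\varphi$ and $\mathcal{L}_{X_\varphi}\lambda\equiv\db\varphi$ modulo $\lambda$. It is a first order differential expression in $\varphi$ with smooth coefficients on all of $\cZ$.

\begin{proposition}\label{prop:normal}
Every twistor form is equivalent to $\lambda_\theta$ for a QK structure $\theta$ of order $N$. Both $\theta$ and the equivalence can be chosen naturally with respect to twistor automorphisms. Equivalent twistor forms give isomorphic QK structures.
\end{proposition}

This is a formal version of the inverse twistor construction \cite{LB}. The proof is in Appendix \ref{app}.

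\section{D3-instanton corrections}\label{sec:D3}

We proceed in three steps:
\begin{itemize}
\item Section \ref{sec:tame} introduces tame flat forms on the model space.
\item Section \ref{sec:data} obtains such a form from DT invariants.
\item Section \ref{sec:metric} transfers it to the twistor space.
\end{itemize}

\subsection{Setting}\label{sec:tame}

We fix a set $P\subset\mathbb{Z}^n$ of D3-charges that is closed under addition. It carries an additive degree $\deg:P\to\mathbb{Z}_{>0}$, with finitely many charges of each degree.

We also fix a generic polarization $J\in\mathbb{R}^n$. This means that the entries of $J$ are rationally independent, that $k(J,\cdot,\cdot)$ is non-degenerate, and that $k_p:=k(p,J,J)>0$ for all $p\in P$. We assume that $J$ is a large volume direction: for each $\tau$, all points whose $\bt$ is a sufficiently large multiple of $J$ lie in $M$. In string theory, $P$ consists of effective divisor classes and $J$ is a generic K\"ahler class.

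\begin{definition}
A function on $\mathcal{Y}$ has \emph{charge} $p$ if it has the form $f=F(w,u)e^{2\pi\I p\cdot v}$ with $F$ smooth. It is \emph{tame} if there is a constant $C$ such that every partial derivative satisfies
\begin{equation}\label{eq:tame}
|\partial^\alpha f|\leq C_\alpha\,(Y+|u|)^{N_\alpha}\,e^{CY-2\pi p\cdot\rho}
\end{equation}
for suitable $C_\alpha,N_\alpha$. A \emph{tame form} is a combination of $\D\bar w$ and the $\D\bar u^a$ with tame coefficients. A series $\sum_{p\in P}\ep^{\deg p}f_p$ is tame if each $f_p$ is tame of charge $p$.
\end{definition}

Tame functions are closed under products and derivatives. In particular they are closed under the bracket
\[
\{f,f'\}=\partial_uf\cdot\partial_vf'-\partial_vf\cdot\partial_uf'.
\]
An element $A\in G$ acts on functions and forms by $A\cdot f=j_A\,A^*f$. This action preserves charges and tameness, and it commutes with $\db$. It also preserves the bracket, because $A^*(\D u\wedge\D v)=j^{-1}\D u\wedge\D v$ modulo $\D w$.

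For a series $f$ put $X_f=\{f,\cdot\}$. The operators $g=\exp X_f$ form a group, which acts on series $H$ of $(0,1)$-forms by
\begin{equation}\label{eq:gauge}
\db-\{g*H,\cdot\}=g\circ(\db-\{H,\cdot\})\circ g^{-1}.
\end{equation}
The infinitesimal form of this action is $\delta H=\db f+\{f,H\}$. We call $g$ a \emph{gauge transformation}, and we call it tame if $f$ is.

We say that $H$ is \emph{flat} if it is locally of the form $g*0$. A flat $H$ satisfies $\db H=\frac12\{H,H\}$. Therefore:
\begin{equation}\label{eq:closed}
\text{if two flat forms agree in degrees $<d$, their difference in degree $d$ is $\db$-closed.}
\end{equation}

\subsection{The flat form defined by DT invariants}\label{sec:data}

A \emph{charge} is a triple $\gamma=(p,q,q_0)$ with $p\in P$ and $(q,q_0)\in\mathbb{Q}^{n+1}$, where the denominators divide a fixed integer. We put $\langle\gamma,\gamma'\rangle=q\cdot p'-q'\cdot p$ and
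\[
\cX_\gamma=e^{2\pi\I(p\cdot v-q\cdot u-q_0w)},\qquad q_x=q+k(p,x),\qquad E_\gamma(x)=-q_0-q\cdot x-\tfrac12k(p,x,x).
\]
Then
\begin{equation}\label{eq:mono}
\{\cX_\gamma,\cX_{\gamma'}\}=4\pi^2\langle\gamma,\gamma'\rangle\cX_{\gamma+\gamma'},\qquad |\cX_\gamma|=e^{-2\pi p\cdot\rho-2\pi yE_\gamma(x)}.
\end{equation}

The \emph{wall} of $\gamma$ is the hyperplane $W_\gamma=\{x\in\mathbb{R}^n\mid q_x\cdot J=0\}$. Since $J$ is generic, charges with the same wall have proportional $(p,q)$, so their pairing vanishes. A polygonal path is \emph{generic} if its vertices avoid the walls and it avoids all intersections of distinct walls. Any two points off the walls are joined by a generic path made of two segments, which can be taken arbitrarily close to the straight one.

\begin{definition}\label{def:data}
\emph{D3 data} are complex numbers $\Om(\gamma;x)$, given for the points $x\in W_\gamma$ that lie on no other wall, with the following properties.
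\begin{itemize}
\item Support and growth: for each $p$ there is $C_p>0$ such that $\Om(\gamma;x)\neq0$ implies
\begin{equation}\label{eq:bounds}
e:=E_\gamma(x)+C_p\geq |q_x|^2/C_p,\qquad |\Om(\gamma;x)|\leq e^{C_p\sqrt{1+e}}.
\end{equation}
\item Wall-crossing: suppose a generic path crosses a wall $W$ at the point $x_W$, and put
\[
h_\gamma=\frac{\ep^{\deg p}}{4\pi^2}\,\Om(\gamma;x_W)\,\cX_\gamma,\qquad h_W=\sum_{W_\gamma=W}h_\gamma.
\]
Form the ordered product of the operators $\exp(\mp X_{h_W})$ along the path, with the first crossing on the left. The upper sign applies when the path crosses $W$ towards the side to which $J$ points. This product depends only on the endpoints $x,x'$, and we denote it by $U_{x,x'}$.
\end{itemize}
\end{definition}

In string theory, $\Om(\gamma;x)$ is the rational DT invariant at large volume in the direction $J$ with $B$-field $x$, multiplied by a quadratic refinement. The second property is the formula of \cite{KS}. For $n=1$ it holds automatically. In that case $q_x=0$ on the wall, and $E_\gamma=-\hat q_0$ there, where $\hat q_0=q_0-q^2/(2k_{111}p)$. So \eqref{eq:bounds} says that $\hat q_0$ is bounded above and that the invariants have at most Cardy growth.

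\begin{lemma}\label{lem:conv}
The ordered products converge absolutely, and $U_{x,x'}=\exp X_f$ with $f$ holomorphic. Over the set of points within a fixed distance of both $x$ and $x'$, the series $f$ satisfies \eqref{eq:tame} with constants independent of $x$ and $x'$.
\end{lemma}
\begin{proof}
Take a path of two segments and of bounded length, and a point $x''$ at bounded distance from it. Let $\gamma$ contribute at $x_W$, with $e$ as in \eqref{eq:bounds}. Expanding $E_\gamma$ around $x_W$ gives
\[
E_\gamma(x'')\geq e-C\sqrt e-C\geq e/2-C'.
\]
For fixed $p$, the number of contributing charges with $e\leq l$ is bounded by a polynomial in $l$, uniformly in the position of the path. These charges satisfy $|q|+|q_0|\leq C(1+l)(1+|x''|)^2$. Moreover
\[
\sum_{l\geq0}(1+l)^ae^{C\sqrt{1+l}-\pi yl}\leq C_a\,e^{C''(y+1/y)}
\]
with $C''$ independent of $a$. We have $y+1/y\leq Y$, and $|x''|\leq Y|u|$ at points over $x''$. By \eqref{eq:mono}, the sum $\sum_\gamma|h_\gamma|(1+|q|+|q_0|)^a$ over fixed $p$ therefore obeys the bound \eqref{eq:tame} for every $a$.

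By the Campbell-Hausdorff formula, $f$ is a sum of iterated brackets of at most $N$ functions $h_\gamma$, with bounded coefficients. Each bracket, and each of its derivatives, is the product of these functions times a polynomial in the charges. The claim follows.
\end{proof}

Choose a translate $\{x_i\}$ of $\mathbb{Z}^n$ that avoids the walls. Let $V_i\subset\mathcal{Y}$ be the set where $x$ lies in the open cube of side $2$ centered at $x_i$. Put $U_{ij}=U_{x_i,x_j}$.

\begin{proposition}\label{prop:H}
There are gauge transformations $g_i$ on $V_i$, tame uniformly in $i$, with $g_j=g_iU_{ij}$. The forms $g_i*0$ glue to a tame flat form $H$. It is independent of the choices up to tame gauge transformations.
\end{proposition}
\begin{proof}
Suppose that $g_j=g_iU_{ij}$ holds in degrees $<d$. The degree $d$ part of $\log(g_j^{-1}g_iU_{ij})$ is then a uniformly tame additive cocycle $c_{ij}$. Take a $\mathbb{Z}^n$-periodic partition of unity $\chi_i(x)$ subordinate to the cubes. Its derivatives in $(w,u)$ are bounded by polynomials in $Y+|u|$. So $f_j=\sum_i\chi_ic_{ij}$ is uniformly tame, and $f_j-f_i=c_{ij}$. Replacing $g_j$ by $g_j\exp X_{f_j}$ completes the induction step.

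Since $U_{ij}$ is holomorphic, $U_{ij}*0=0$, and the forms glue. For a second solution $g_i'$, the products $g_i'g_i^{-1}$ glue to a tame gauge transformation. A change of the points $x_i$ is absorbed by the tame cochain $U_{x_i,x_i'}$.
\end{proof}

\subsection{The corrected QK structure}\label{sec:metric}

A \emph{large volume region} is an open set of the form
\[
M(C)=\big\{\pi\tau_2\,k(p,\bt,\bt)>4\pi|p|\,\mathcal{E}+C\,Y(\tau)\ \text{ for all $p\in P$ with $\deg p\leq N$}\big\}\subset M.
\]
It is $\mathcal{N}$-invariant, and it contains points with any given $\tau$. The vector $\bt$ need not be parallel to $J$.

\begin{proposition}\label{prop:transfer}
Let $H$ be tame and flat. For $C$ large, the form $(\lambda_0+H)s$ on $\cZ_+$ extends uniquely to a twistor form $\lambda_H$ over $M(C)$. Tame gauge transformations give equivalent twistor forms, after increasing $C$. For $A\in G$ we have $A^*\lambda_H=\lambda_{A\cdot H}$.
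\end{proposition}
\begin{proof}
Let $f$ be tame of charge $p$, with constant at most $C$. By Lemma \ref{lem:est}, over a compact subset of $M(C)$ each derivative of $fs$ is $O(D^ae^{-\delta D})$ for some $a$ and some $\delta>0$. Hence $fs$ vanishes to infinite order along the equator. The same holds for $Hs$ and for the vector field $X_{fs}$. We define $\lambda_H$ on $\cZ_-$ by reality and set it equal to $\lambda$ along the equator. The result is smooth.

In Darboux coordinates,
\[
X_{fs}=f_u\cdot\partial_v-f_v\cdot\partial_u+f_w\,\partial_{\tilde\xi_0}+(f-v\cdot f_v)\,\partial_\alpha,\qquad
\mathcal{L}_{X_{fs}}(\lambda_0+H)=\db f+\{f,H\}.
\]
So $\exp(\mathcal{L}_{X_{fs}})$ implements the gauge action \eqref{eq:gauge}. Extending $X_{fs}$ by reality gives the second claim.

Since $H$ is flat, $\lambda_0+H$ is locally the image of $\lambda_0$ under such an operator. Thus \eqref{eq:rank} holds on $\cZ_+$, and it holds everywhere by reality and continuity. The last claim follows from $A^*s=js$.
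\end{proof}

\begin{definition}\label{def:metric}
We write $\theta[H]$ for the QK structure that Proposition \ref{prop:normal} assigns to $\lambda_H$. If $H$ comes from D3 data by Proposition \ref{prop:H}, we call $\theta=\theta[H]$ the \emph{D3-instanton corrected QK structure}. It is well defined up to isomorphism on large volume regions.
\end{definition}

\begin{remark}\label{rem:def}
The images under $g_i$ of the Darboux coordinates are Darboux coordinates for $\lambda_H$, and they are related by the transformations $U_{ij}$. On a twistor line we have $x=\bb-\bt\cot(\arg t)$, so the walls meet it in rays from $0$ to $\infty$. Thus we reglue $\cZ$ along rays with the contact Hamiltonians $h_\gamma$, as prescribed in \cite{APSV,ABMP2}.

Our rays are ordered by slope, as BPS rays are in the large volume chamber, and they carry the invariants of that chamber. One can instead use the BPS rays and invariants at finite $\bt$. The two descriptions differ by wall-crossing among infinitely many rays. We take the first as the definition and do not study this rearrangement. Proposition \ref{prop:tba} shows that it yields the integral equation on which \cite{AMP,ABMP1,ABMP2,AP} are based.
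\end{remark}

\section{S-duality}\label{sec:S}

This section is organized as follows:
\begin{itemize}
\item Section \ref{sec:prelim} solves the $\db$-equation for tame forms, equivariantly for $G$.
\item Section \ref{sec:pot} defines the potential of a flat form and computes it for D3 data.
\item Section \ref{sec:proof} shows that the potential is a complete invariant and proves the main theorem.
\end{itemize}

\subsection{Preliminary lemmas}\label{sec:prelim}

Fix a point $o=(w,u_0,v_0)\in\mathcal{Y}$ and let $x_0=\im u_0/y$. On the slice of constant $w$ define
\[
\tilde v_o=v-v_0+k(x_0,u-u_0)-\frac{\I}{4y}k(u-u_0,u-u_0).
\]
This is the unique holomorphic function that vanishes at $o$ and satisfies
\begin{equation}\label{eq:vtilde}
\im\tilde v_o=\rho-\rho(o)-\frac{1}{4y}k(u-u_0,\bar u-\bar u_0).
\end{equation}
The right-hand side is invariant when $G$ acts on the point and on $o$ together. Hence $\tilde v_{Ao}\circ A=\tilde v_o$.

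The \emph{parabola} through $o$ is the curve on which $\tilde v_o=0$ and $u-u_0$ is parallel to $J$:
\[
C_o(z)=\Big(w,\ u_0+zJ,\ v_0-z\,k(x_0,J)+\frac{\I z^2}{4y}k(J,J)\Big),\qquad z\in\mathbb{C}.
\]
From \eqref{eq:vtilde} we get
\begin{equation}\label{eq:parabola}
A\,C_o(z)=C_{Ao}(z/j),\qquad p\cdot\rho(C_o(z))=p\cdot\rho(o)+\frac{k_p|z|^2}{4y}.
\end{equation}
In particular, tame functions have Gaussian decay along parabolas.

For a tame form $\eta$ of charge $p$, let $\eta_{\bar J}=\eta(J\cdot\partial_{\bar u})$ and define
\[
I\eta(o)=\int_{\mathbb{C}}\eta_{\bar J}(C_o(z))\,\D^2z,\qquad
K\eta(o)=-\frac1\pi\int_{\mathbb{C}}\eta_{\bar J}(C_o(z))\,\frac{\D^2z}{z}.
\]

\begin{lemma}\label{lem:K}
The function $K\eta$ is tame of charge $p$, and $K(A\cdot\eta)=A\cdot K\eta$. For tame $f$ we have $K\db f=f$. If $\db\eta=0$ and $I\eta=0$, then $\eta=\db K\eta$.
\end{lemma}
\begin{proof}
Differentiating under the integral produces derivatives of $\eta$, multiplied by polynomials in $z$, $u_0$, $\bar u_0$ and $1/y$. By \eqref{eq:parabola} these are integrated against $e^{-\pi k_p|z|^2/2y}/|z|$, which gives tameness. Equivariance follows from \eqref{eq:parabola} by substituting $z=jz'$. Since $C_o$ is holomorphic, the identity $K\db f=f$ is the Cauchy-Pompeiu formula for $f\circ C_o$.

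For the last claim write $\eta_{\bar J}=Fe^{2\pi\I p\cdot v}$, so that
\[
\eta_{\bar J}(C_o(z))=F(w,u_0+zJ)\exp\Big(2\pi\I\,p\cdot v_0-2\pi\I z\,k(p,x_0,J)-\frac{\pi k_pz^2}{2y}\Big).
\]
The operator $J\cdot\partial_{\bar u_0}$ acts on $F$ as $\partial_{\bar z}$, and it sends $x_0$ to $\I J/2y$. On the whole expression it therefore acts as $\partial_{\bar z}+\pi k_pz/y$. This gives
\[
(\db K\eta)_{\bar J}=\eta_{\bar J}-\frac{k_p}{y}\,I\eta.
\]
Under our assumptions, $\eta'=\eta-\db K\eta$ is thus closed and has $\eta'_{\bar J}=0$. It follows that $J\cdot\partial_{\bar u}$ annihilates all coefficients of $\eta'$, including that of $\D\bar w$. On each parabola these coefficients are entire functions with Gaussian decay, so they vanish.
\end{proof}

\subsection{The potential}\label{sec:pot}

Let $H$ be tame and flat. Consider formal curves $\hat C=C_o+(0,\delta u,\delta v)$, where $\delta u$ and $\delta v$ are series in $\ep$ with bounded coefficients depending on $z$. We evaluate functions on $\hat C$ by Taylor expansion in the holomorphic variables $u$ and $v$ only. We impose
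\begin{equation}\label{eq:curve}
\partial_{\bar z}\delta u=(\partial_vH_{\bar J})(\hat C),\qquad \partial_{\bar z}\delta v=-(\partial_uH_{\bar J})(\hat C),\qquad
\delta u\to0,\quad\tilde v_o(\hat C)\to0\quad(z\to\infty).
\end{equation}
The differential equations are equivalent to requiring, for every function $\varphi$ that is holomorphic in $v$,
\begin{equation}\label{eq:curve2}
\partial_{\bar z}\big(\varphi(\hat C)\big)=(\db\varphi-\{H,\varphi\})_{\bar J}(\hat C).
\end{equation}

\begin{lemma}\label{lem:J}
The system \eqref{eq:curve} has a unique solution, and the limit
\[
\cJ[H](o)=-\lim_{z\to\infty}z\,\delta u(z)=\sum_p\ep^{\deg p}\cJ_p[H](o)
\]
exists, with $\cJ_p$ of charge $p$. It has the following properties.
\begin{itemize}
\item $\cJ[g*H]=\cJ[H]$ for tame $g$.
\item $\cJ[A\cdot H](o)=j^2\,\cJ[H](Ao)$ for $A\in G$.
\item If $H$ and $H'$ agree in degrees $<\deg p$, then $\cJ_p[H']-\cJ_p[H]=-2\I\,p\,I(H'_p-H_p)$.
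\end{itemize}
\end{lemma}
\begin{proof}
In each degree the right-hand sides in \eqref{eq:curve} are known from lower degrees and have Gaussian decay. So $\delta u$ is the Cauchy transform of its source, and $z\,\delta u$ has a limit. Likewise $\delta v$ is a Cauchy transform plus a constant. The condition on $\tilde v_o$ fixes the constant to be
\begin{equation}\label{eq:const}
\delta v(\infty)=-\frac{\I}{2y}k(J,\cJ).
\end{equation}
The form $H_p$ enters the source of $\delta u$ in charge $p$ only through $2\pi\I\,p\,(H_p)_{\bar J}(C_o)$. This proves the third property.

Define $\hat C'$ by $\varphi(\hat C')=(g^{-1}\varphi)(\hat C)$. By \eqref{eq:gauge} it satisfies \eqref{eq:curve2} for $g*H$. Since $\hat C'-\hat C$ has Gaussian decay, the first property follows.

Finally, $A^*$ intertwines $\db-\{H,\cdot\}$ with $\db-\{A\cdot H,\cdot\}$, and the boundary conditions are $G$-invariant. So $A$ maps the solution for $(A\cdot H,o)$ to the solution for $(H,Ao)$. It divides both $z$ and $\delta u$ by $j$, which gives the second property.
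\end{proof}

We call $\cJ$ the \emph{potential}. It is \emph{modular} under $A\in G$ if
\begin{equation}\label{eq:modular}
\cJ(Ao)=j_A(w)^{-2}\,\cJ(o).
\end{equation}

\begin{proposition}\label{prop:tba}
Let $H$ come from D3 data. Suppose that the line $x_0+\mathbb{R}J$ avoids the intersections of distinct walls, which holds for almost all $o$. Let it meet $W_\gamma$ at $x_\gamma=x_0+s_\gamma J$, and put $\ell_\gamma=\mathbb{R}+\I ys_\gamma$. Then
\begin{equation}\label{eq:Jtba}
\cJ(o)=\sum_\gamma p\int_{\ell_\gamma}\hat h_\gamma(z)\,\D z,
\end{equation}
where the $\hat h_\gamma$ form the unique formal solution of
\begin{equation}\label{eq:tba}
\hat h_\gamma(z)=h_\gamma(C_o(z))\exp\Bigg[2\pi\sum_{\gamma'}\int_{\ell_{\gamma'}}\Big(\frac{k(J,p,p')}{2y}+\frac{\I\langle\gamma,\gamma'\rangle}{z-z'}\Big)\hat h_{\gamma'}(z')\,\D z'\Bigg].
\end{equation}
\end{proposition}
\begin{proof}
For $x$ on the line and off the walls, $g_x=g_iU_{x_i,x}$ is independent of $i$, and $g_x*0=H$. By \eqref{eq:gauge} and \eqref{eq:curve2}, the function $\Phi_x(z)=(g_xu,g_xv)(\hat C(z))$ is entire.

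Charges on a common wall commute. Hence $\exp(-X_{h_W})$ adds $2\pi\I\sum(p,q)h_\gamma$ to $(u,v)$ and leaves these $h_\gamma$ unchanged. Telescoping the ordered product, we find for $x'\in x+\mathbb{R}_{>0}J$
\[
\Phi_{x'}-\Phi_x=2\pi\I\sum_{x_\gamma\in(x,x')}(p,q)\,\hat h_\gamma,\qquad \hat h_\gamma:=h_\gamma(\Phi_{x_\gamma}).
\]
Here $\Phi_{x_\gamma}$ denotes either of the one-sided limits. By Lemma \ref{lem:conv} and \eqref{eq:parabola}, the $\hat h_\gamma$ are holomorphic with Gaussian decay in strips of fixed width around $\ell_\gamma$, and the bounds are summable over $\gamma$.

Now set $\Phi(z)=\Phi_{x(z)}(z)$, where $x(z)=x_0+J\im z/y$. Locally, $\Phi$ is a holomorphic function plus an absolutely convergent sum of step functions of $\im z$ times holomorphic functions. Its jump across $\ell_\gamma$ is $2\pi\I(p,q)\hat h_\gamma$. Moreover, $\Phi$ differs from the $(u,v)$-components of $\hat C$ by terms with Gaussian decay, because $g_x$ is uniformly tame near $x$.

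Subtracting $C_o$ and the Cauchy integrals of the jumps leaves a bounded weak solution of the Cauchy-Riemann equations, which must be constant. Thus
\[
\Phi(z)-C_o(z)=\big(0,\delta v(\infty)\big)-\sum_\gamma(p,q)\int_{\ell_\gamma}\frac{\hat h_\gamma(z')\,\D z'}{z-z'}.
\]
The $u$-component gives \eqref{eq:Jtba}. Inserting the result and \eqref{eq:const} into $h_\gamma(\Phi)$ gives \eqref{eq:tba}. The solution of \eqref{eq:tba} is unique because the equation is triangular in $\ep$.
\end{proof}

\begin{remark}\label{rem:AP}
Let $o$ be the point $t=-\I$ of \eqref{eq:darboux}, with $v^{\rm inst}$ omitted and $\bt=\Lambda_0J$ for some $\Lambda_0>0$. Substitute $z=2\tau_2\Lambda_0z_{\rm AP}$. Then \eqref{eq:tba} becomes the large volume integral equation of \cite[Section 3]{AP}. The contours used there lie at twice our heights. Halving the heights preserves their order, so it changes no term of the iterated solution.

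The potential $\mathcal{G}=\sum_p\mathcal{G}_p$ of \cite{AP} is a sum over unrooted trees. The expansion of \eqref{eq:Jtba} is the same sum with a root weighted by its D3-charge. Hence $\cJ_p=2\tau_2\Lambda_0\,p\,\mathcal{G}_p$. Under $\SL$, the factor $\tau_2\Lambda_0$ is divided by $|j|$. So \eqref{eq:modular} says that $\mathcal{G}$ has weight $(-\frac32,\frac12)$, which is the condition imposed in \cite{AP}. We need it for only one direction $J$.
\end{remark}

\subsection{Proof of the main theorem}\label{sec:proof}

We say that a tame flat form is in \emph{canonical gauge} if $KH_p=0$ for all $p$. By Lemma \ref{lem:K}, $G$ preserves this condition.

\begin{proposition}\label{prop:rigid}
Every tame flat form $H$ is related by a tame gauge transformation to a form $H^\circ$ in canonical gauge. Two forms in canonical gauge with the same potential are equal. In particular, $A\cdot H^\circ=H^\circ$ if and only if $\cJ[H]$ is modular under $A$.
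\end{proposition}
\begin{proof}
Suppose that $KH_p=0$ in degrees $<d$. Apply $\exp(-X_f)$ with $f=\ep^d\sum_{\deg p=d}KH_p$. This leaves lower degrees unchanged and replaces $H_p$ by $H_p-\db KH_p$. The latter is annihilated by $K$, since $K\db$ is the identity. This proves existence.

Let $H$ and $H'$ be in canonical gauge, with the same potential, and suppose that they agree in degrees $<\deg p$. Then $\eta=H'_p-H_p$ is closed by \eqref{eq:closed}, and $I\eta=0$ by Lemma \ref{lem:J}. Lemma \ref{lem:K} gives $\eta=\db K\eta=0$.

The last statement follows by comparing $H^\circ$ with $A\cdot H^\circ$, using Lemma \ref{lem:J}.
\end{proof}

For the converse we must recover $H^\circ$ from the QK structure.

\begin{definition}\label{def:lattice}
An \emph{axionic lattice} is a subgroup $\Lambda\subset\mathcal{N}$ that contains all shifts of $c_0$ and $\psi$, contains the integral shifts of $\tilde c$, and surjects onto the integral shifts of $(\bb,\bc)$.
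\end{definition}

In string theory, invariance under such a group expresses charge quantization and spectral flow.

\begin{proposition}\label{prop:torelli}
Let $H$ and $H'$ be in canonical gauge and invariant under an axionic lattice $\Lambda$. If $\theta[H]$ and $\theta[H']$ are $\Lambda$-equivariantly isomorphic on a large volume region, then $H=H'$.
\end{proposition}
\begin{proof}
By the naturality in Proposition \ref{prop:normal}, there is a $\Lambda$-equivariant equivalence $\Psi$ from $\lambda_H$ to $\lambda_{H'}$. Suppose that $H\equiv H'$ and $\Psi\equiv1$ modulo $\ep^d$, which is true for $d=1$. We show that the same holds for $d+1$, after modifying $\Psi$.

Write $\Psi=1+\ep^d\mathcal{L}_V+\dots$ and $\varphi=\lambda(V)$. Then $V^{1,0}=X_\varphi$, and on $\cZ_+$
\[
\db\varphi=\sum_{\deg p=d}\eta_p\,s,\qquad \eta_p=H'_p-H_p.
\]
Expand $\varphi=\sum_{p\in\mathbb{Z}^n}\varphi_p\,s$ in a Fourier series in $\tilde c$. Shifts of $\tilde c$ commute with $\Lambda$ up to shifts of $c_0$ and $\psi$, so each term is $\Lambda$-invariant.

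The function $\varphi_p$ is holomorphic in $(v,\tilde\xi_0,\alpha)$. The shifts of $\psi$, $c_0$ and $\tilde c$ are generated by the Hamiltonians $1$, $w$ and $u^a$. Hence, locally on $\cZ_+$, we have $\varphi_p=F_p(w,u)e^{2\pi\I p\cdot v}$.

Fix $\tau$ and $\bt$, and set $t=-\I$. Then $w=\tau$, and $u=\bb\tau-\bc$ ranges over $\mathbb{C}^n$. So we obtain a function $F_p(\tau,\cdot)$ on $\mathbb{C}^n$. Since $\Lambda$ acts cocompactly on this subset of $\cZ$,
\begin{equation}\label{eq:bdd}
|F_p(\tau,u)\,e^{2\pi\I p\cdot v}|\leq C\,e^{-2\pi p\cdot\rho}.
\end{equation}
For $p\in P$ of degree $d$, Stokes' theorem on parabolas now gives $I\eta_p=0$ at $w=\tau$. Every $\tau$ occurs in the region, so $\eta_p=\db K\eta_p=0$ by Lemma \ref{lem:K}. Thus $H\equiv H'$ modulo $\ep^{d+1}$. By reality, $\varphi$ is holomorphic on the whole twistor space.

Let $p\neq0$. The form $k(p,\cdot,\cdot)$ is non-zero, because $k(J,\cdot,\cdot)$ is non-degenerate. Since $r$ exchanges the modes $p$ and $-p$, we may assume that $k(p,J',J')>0$ for some real $J'$. By \eqref{eq:bdd}, $\varphi_p$ gives entire functions with Gaussian decay on the parabolas with direction $J'$. Hence $F_p=0$. So $\varphi_p$ vanishes near $t=-\I$, and therefore on every twistor line.

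For $p=0$, Liouville's theorem shows that $F_0$ is independent of $u$. By analytic continuation, $\varphi/s$ is locally a function of $w$ on $\cZ_+$. It therefore commutes with $H$, and $X_\varphi$ preserves $\lambda_H$ up to scale.

The part $V^{0,1}$ extends canonically to a section $\tilde V$ of the characteristic distribution of $\lambda_H$ (see Appendix \ref{app}), which also preserves $\lambda_H$ up to scale. Composing $\Psi$ with $\exp(-\ep^d\mathcal{L}_{X_\varphi+\tilde V})$ completes the induction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be an instanton corrected q-map space with one-loop parameter $\chi/192\pi$. Consider D3 data with flat form $H$ and potential $\cJ$, and let $N\geq1$. On a large volume region $M(C)$, the D3-instanton corrected QK structure of order $N$ is isomorphic to $\theta^\circ=\theta[H^\circ]$. Modulo $\ep^{N+1}$, the following holds.
\begin{itemize}
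\item If $\cJ$ is modular under a subgroup $\Gamma\subset G$, then $\theta^\circ$ extends to $\Gamma\cdot M(C)$, and the action of $\Gamma$ from Theorem \ref{thm:CT} preserves it. In particular, $\Gamma$ acts by isometries.
\item Suppose that $\cJ$ is invariant under an axionic lattice $\Lambda$ and that $A\in G$ normalizes $\Lambda$. If $A^*\theta^\circ$ and $\theta^\circ$ are $\Lambda$-equivariantly isomorphic on a large volume region, then $\cJ$ is modular under $A$.
\end{itemize}
\end{theorem}
\begin{proof}
The isomorphism follows from Propositions \ref{prop:rigid}, \ref{prop:transfer} and \ref{prop:normal}.

If $\cJ$ is modular under $\Gamma$, then $H^\circ$ is $\Gamma$-invariant by Proposition \ref{prop:rigid}. So $\lambda_{H^\circ}$ is a $\Gamma$-invariant form on $\cZ_+\cup\cZ_-$. It extends smoothly across the equator over $M(C)$, and hence over all translates of $M(C)$. By naturality, $\theta^\circ$ is $\Gamma$-invariant.

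For the second point, $H^\circ$ and $A\cdot H^\circ$ are both $\Lambda$-invariant and in canonical gauge, and $A^*\theta^\circ=\theta[A\cdot H^\circ]$. Proposition \ref{prop:torelli} gives $A\cdot H^\circ=H^\circ$. We conclude by Proposition \ref{prop:rigid}.
\end{proof}

\section{An example with S-duality to all orders}\label{sec:ex}

For $n=1$, the anomaly equations of \cite{AP} were solved with indefinite theta series in \cite{AB}. Here we give a direct existence proof for solutions of \eqref{eq:modular}. It shows that Theorem \ref{thm:main} applies non-trivially at every order. The setting is the following:
\begin{itemize}
\item We take $n=1$ and an even integer $k_{111}=\kappa>0$. We set $P=\mathbb{Z}_{>0}$, $\deg p=p$ and $J=1$.
\item The axionic lattice $\Lambda$ is generated by \eqref{eq:jac2} with $\tilde\nu\in\mathbb{Z}$ and by the shifts of $c_0,\psi$. We put $\Gamma=\SL\ltimes\Lambda$.
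\item The charges are integral, and $\Om$ depends only on $p$, on $\mu=q\bmod\kappa p$, and on $\hat q_0=q_0-q^2/2\kappa p$. The data are then encoded in the series $h_{p,\mu}(w)=\sum_{\hat q_0}\Om\,e^{-2\pi\I\hat q_0w}$. Their potential is invariant under $\Lambda$ and under $w\mapsto w+1$.
\end{itemize}

The theta functions
\[
\vartheta_\mu=e^{-2\pi\I pv}\sum_{q\equiv\mu\ (\kappa p)}e^{2\pi\I qu+\pi\I q^2w/\kappa p}
\]
are $\Lambda$-invariant. By Poisson summation, $A^*\vartheta=j^{1/2}\varrho_p(A)\vartheta$ for $A\in\SL$, where $\varrho_p$ is the Weil representation. It has finite image. We call a vector-valued function $\hat h$ \emph{modular} if $\hat h(Aw)=j^{-3/2}\varrho_p(A)\hat h(w)$.

\begin{theorem}\label{thm:example}
Suppose that $h_1,\dots,h_{p-1}$ make $\cJ$ modular under $\Gamma$ in degrees $<p$. Then there is an $h_p$ satisfying \eqref{eq:bounds} that makes $\cJ$ modular in degree $p$. These $h_p$ form an affine space over the weakly holomorphic modular forms of weight $-3/2$ and type $\varrho_p$.
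\end{theorem}
\begin{proof}
Let $\mathbb{E}_w=\mathbb{C}/(\mathbb{Z}+w\mathbb{Z})$. For a $\Lambda$-invariant tame form $\eta$ of charge $p$, put
\[
\pi_\mu(\eta)(w)=\int_{\mathbb{E}_w}\vartheta_\mu\,\eta\wedge\D u.
\]
This function and its first derivatives are $O(e^{CY})$ for some $C$. It is holomorphic when $\eta$ is closed. If $\eta$ is closed and $\pi(\eta)=0$, then $\eta$ is exact on each $\mathbb{E}_w$ by Serre duality, and so $I\eta=0$.

For a given choice of $h_p$, let $\hat h=\pi(H_p^\circ)$. The form $A\cdot H_p^\circ-H_p^\circ$ is closed by \eqref{eq:closed} and is annihilated by $K$. Its image under $\pi$ is $j^{3/2}\varrho_p(A)^{-1}\hat h(Aw)-\hat h(w)$. We draw two conclusions:
\begin{itemize}
\item $\db\hat h$ is always modular;
\item by Lemma \ref{lem:K} and Proposition \ref{prop:rigid}, $\cJ_p$ is modular if and only if $\hat h$ is.
\end{itemize}

Let $\hat h^0$ correspond to $h_p=0$. Switching on $h_p$ changes $H_p^\circ$ by $\eta-\db K\eta$, where
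\[
\ep^p\eta=\sum_\gamma h_\gamma\,\db\chi(x+q/\kappa p).
\]
The sum runs over the charges with D3-charge $p$, and $\chi$ is a smooth step function from $0$ to $1$. Unfolding the integral over $\mathbb{E}_w$ and applying Stokes' theorem gives $\hat h=\hat h^0+c\,h_p$, with a constant $c\neq0$. This proves the statement about the affine space.

For existence we solve $\db\hat h=\db\hat h^0$ with $\hat h$ modular. Pass to a torsion-free normal subgroup of finite index in the metaplectic group on which $\varrho_p$ is trivial. Let $\Delta$ be the discriminant. For large $l$, the components of $\Delta^l\db\hat h^0$ are bounded $(0,1)$-forms on the compactified modular curve, with values in a line bundle of large degree. This bundle has vanishing $H^1$, so the forms have continuous primitives. Averaging over the finite quotient group and dividing by $\Delta^l$ gives a modular solution $\hat h=O(e^{CY})$.

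Now $h_p=(\hat h-\hat h^0)/c$ is holomorphic, and it transforms like $\vartheta$ under $w\mapsto w+1$. It is $O(e^{C(y+1/y)})$ for $|\operatorname{Re}w|\leq1$. Its Fourier series therefore has finitely many polar terms, and its coefficients are $O(e^{C'\sqrt{|\hat q_0|}})$. This is \eqref{eq:bounds}.
\end{proof}

\begin{remark}
We can start from $h_{1,\mu}=\vartheta_\mu(w,0,0)E_4(w)E_6(w)/\Delta(w)$, where $E_4$ and $E_6$ are the Eisenstein series. The resulting charges are mutually non-local. We have $H_1^\circ\neq0$, so by Proposition \ref{prop:torelli} the deformation is not $\Lambda$-equivariantly trivial. By Theorems \ref{thm:main} and \ref{thm:example}, it extends to every order as a QK structure on which $\SL\ltimes\Lambda$ acts by isometries.
\end{remark}

\appendix
\section{Normal form of twistor forms}\label{app}

Here we prove Proposition \ref{prop:normal}. Put $m=n+1$, so that $\dim_{\mathbb{C}}\cZ=2m+1$. We use the following standard facts \cite{Sa}. On a twistor line, $L\cong\mathcal{O}(2)$ and $H^0(L)=Q\otimes\mathbb{C}$. The horizontal $(1,0)$-forms are a holomorphic subbundle in the exact sequence
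\begin{equation}\label{eq:seq}
0\to\Lambda^{1,0}_{\rm hor}\cong\mathcal{O}(-1)^{2m}\to T^*_{\mathbb{C}}M\otimes\mathcal{O}\to\Lambda^{0,1}_{\rm hor}\cong\mathcal{O}(1)^{2m}\to0.
\end{equation}
We regard $\sigma\in\Omega^1(M,Q)$ as an $L$-valued form on $\cZ$, so that $\lambda_{\theta+\sigma}=\lambda_\theta+\sigma$. In the trivialization $\partial_t$ of $L$, the form $\lambda_\theta$ is $\D t$ plus a $1$-form on $M$ that depends quadratically on $t$.

\begin{proof}[Proof of Proposition \ref{prop:normal}]
\emph{Step 1: the normal form.} Suppose that $\mu=\lambda_\theta+\ep^d\eta$ modulo $\ep^{d+1}$, where $\theta$ has degree $<d$ in $\ep$. Since $H^1(\mathcal{O}(2))=0$, there is a section $\varphi$ of $L$ such that $\eta+\db\varphi$ annihilates $\partial_{\bar t}$. We choose it $L^2$-orthogonal to $H^0(L)$ on each fiber. After applying $\exp(\ep^d\mathcal{L}_{X_\varphi})$ and rescaling, we may assume that $\eta(\partial_{\bar t})=0$.

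Contract the order $d$ part of \eqref{eq:rank} with $\partial_{\bar t}$. This vector annihilates $\lambda_\theta$ and $\D\lambda_\theta$, so we obtain
\[
\lambda\wedge(\D\lambda)^m\wedge\partial_{\bar t}\eta=0.
\]
The form $\lambda\wedge(\D\lambda)^m$ is a nowhere vanishing $(2m+1,0)$-form. Hence $\partial_{\bar t}\eta$ has type $(1,0)$. This means that $\eta^{0,1}$ is a holomorphic section of $\Lambda^{0,1}_{\rm hor}\otimes L$ on each fiber.

Twist \eqref{eq:seq} by $L$ and use $H^1(\mathcal{O}(1))=0$. We find $\sigma\in\Omega^1(M,Q\otimes\mathbb{C})$ with $\sigma^{0,1}=\eta^{0,1}$, and we choose the one of least norm. There is a unique $(1,0)$-vector field $V$ in $\ker\lambda$ with $\iota_V\D\lambda\equiv\sigma-\eta$ modulo $\lambda$. Applying $\exp(\ep^d\mathcal{L}_V)$ and rescaling gives $\mu=\lambda_{\theta+\ep^d\sigma}$ modulo $\ep^{d+1}$.

All the choices commute with $r$ and with twistor automorphisms. So $\sigma$ is real and the construction is natural.

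\emph{Step 2: the QK condition.} Modulo $\lambda_\theta$, the form $\D\lambda_\theta$ is the curvature $\Theta(t)$, a section of $\Lambda^2T_{\mathbb{C}}^*M\otimes\mathcal{O}(2)$. So \eqref{eq:rank} says that $\Theta(t)^{m+1}=0$. At $\ep=0$ we have $\Theta(t)^m\neq0$. Hence $\Theta(t)$ has constant rank $2m$ over $\mathbb{C}[\ep]/\ep^{N+1}$.

On each fiber, the kernel of $\Theta$ and the quotient by the kernel deform $\mathcal{O}(-1)^{2m}$ and $\mathcal{O}(1)^{2m}$. Both bundles are rigid. Writing the quotient as $E\otimes\mathcal{O}(1)$, we get $T_{\mathbb{C}}M=E\otimes H^0(\mathcal{O}(1))$, and $\Theta$ is a constant symplectic form on $E$. Together with reality, this is an almost quaternionic Hermitian structure with fundamental forms given by $\Theta$.

\emph{Step 3: uniqueness.} The \emph{characteristic distribution} of a twistor form $\mu$ is the kernel of $\D\mu$ restricted to $\ker\mu$. By \eqref{eq:rank} it is a subbundle, and it is a graph over $T^{0,1}\cZ$. Its sections preserve $\mu$ up to scale.

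Let $\Psi=1+\ep^d\mathcal{L}_V+\dots$ be an equivalence from $\lambda_\theta$ to $\lambda_{\theta'}$. Then $\mathcal{L}_V\lambda\equiv\sigma$ modulo $\lambda$, for some $\sigma\in\Omega^1(M,Q)$. Evaluating on $\partial_{\bar t}$ shows that $\lambda(V)$ is holomorphic on the fibers. Hence $\lambda(V)=\lambda(W)$ for an infinitesimal rotation $W$ of the fibers of $Q$.

The form $\mathcal{L}_W\lambda$ is again congruent to an element of $\Omega^1(M,Q)$. So $\iota_{V-W}\D\lambda$ is congruent to such an element, and it has type $(1,0)$. The space $H^0(\Lambda^{1,0}_{\rm hor}\otimes L)$ has dimension $4m$, so it consists of the forms $\iota_X\Theta|_{\ep=0}$ with $X\in T_{\mathbb{C}}M$. It follows that $V-W-X^{\rm hor}$ has type $(0,1)$ for a unique vector field $X$ on $M$, which is real by uniqueness.

Extend $V-W-X^{\rm hor}$ to a section of the characteristic distribution of $\lambda_\theta$, and use it to modify $\Psi$. Then transform $\theta'$ by the automorphism of $Q$ generated by $-\ep^d(W+X^{\rm hor})$. The new equivalence is the identity modulo $\ep^{d+1}$. By induction, $\theta$ and $\theta'$ are isomorphic.
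\end{proof}

\end{document}
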